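\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,ytableau}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}

\title{Beyond the Stembridge Equality: All Coincidences for Dual Stable Grothendieck Polynomials of Skew Staircases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a staircase $\rho$, Abney-McPeek, An, and Ng lifted the Stembridge equality $s_{\rho/\mu}=s_{\rho/\mu^T}$ to the stable Grothendieck polynomials $G$ and their duals $g$. We determine all skew shapes $D$ with $g_D=g_{\rho/\mu}$. Apart from transposing, rotating, and reordering connected components, there is exactly one source of such equalities: a shape glued from copies of a smaller skew staircase according to a ribbon can be glued again according to a Schur-equivalent ribbon. Under one more condition on the repeated shape, this operation also preserves $G$. In particular, arbitrarily many connected shapes $\rho/\nu$ can share both polynomials.
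\end{abstract}

\section{Introduction}

In this paper, we find every skew shape $D$ that satisfies
\[g_D=g_{\rho/\mu},\]
where $\rho=\rho_n=(n,n-1,\dots,1)$ and $g$ is the skew dual stable Grothendieck polynomial. We also obtain new equalities among the skew stable Grothendieck polynomials $G_{\rho/\mu}$.

The series $G_D$ go back to Fomin and Kirillov \cite{FK}, and Buch \cite{buch} described them by set-valued tableaux. Lam and Pylyavskyy \cite{LP} defined $g_D$ by reverse plane partitions. The skew Schur polynomial $s_D$ is the part of lowest degree in $G_D$ and the part of highest degree in $g_D$.

Billera, Thomas, and van Willigenburg \cite{BTW} classified the equalities $s_D=s_{D'}$ between ribbons, and many other Schur equalities were constructed in \cite{RSW,MW} by composing diagrams. Alwaise et al.\ \cite{involve} began the study of the same question for $G$ and $g$, and showed that $g$ distinguishes ribbons up to rotation. They conjectured that the Stembridge equality \cite[Corollary 7.32]{RSW} lifts to
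\begin{equation}\label{AAN}
G_{\rho/\mu}=G_{\rho/\mu^T},\qquad g_{\rho/\mu}=g_{\rho/\mu^T},
\end{equation}
and Abney-McPeek, An, and Ng \cite{AAN} proved this. Their theorem supplies one partner for each $\mu$. We show that there can be arbitrarily many, and for $g$ we list them all.

By a \emph{skew staircase} we mean a shape $\rho_n/\mu$ with $\mu\subseteq\rho_{n-2}$, where $\rho_0=\rho_{-1}=\emptyset$. These shapes are connected, and every connected component of an arbitrary $\rho/\mu$ is a translate of one.

\begin{definition}
Let $m>d\ge0$. A skew staircase $E=\rho_{m+d+1}/\kappa$ is a \emph{$d$-tile} if the first $d$ rows and the first $d$ columns of $\kappa$ all have length $m-1$. It is \emph{strict} if $m>d+1$ and the same holds for the first $d+1$ rows and columns.

Let $\alpha=(\alpha_1,\dots,\alpha_\ell)$ be a composition of $r$, identified with the ribbon having these row lengths. Draw $r$ copies of $E$, each $m$ rows below and $m$ columns to the left of the previous one. Consecutive copies overlap in a copy of $\rho_{d+1}$. At the overlaps numbered $\alpha_1,\alpha_1+\alpha_2,\dots,r-\alpha_\ell$, add the box diagonally northwest of the top left box of the overlap. The resulting skew staircase is $\alpha\circ_dE$.
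\end{definition}

This construction is modeled on the compositions of diagrams in \cite{RSW,MW}.

\subsection{Outline of the paper}

Section 2 encodes skew staircases as sets of intervals, and rewrites known Jacobi--Trudi formulas in terms of lattice paths.

In Section 3, we prove that the gluing operation produces equalities.

\begin{theorem}\label{suff}
Let $E$ be a $d$-tile. Then $g_{\alpha\circ_dE}=g_{\beta\circ_dE}$ if and only if $s_\alpha=s_\beta$. If $E$ is strict and $s_\alpha=s_\beta$, then also
\[G_{\alpha\circ_dE}=G_{\beta\circ_dE}.\]
\end{theorem}

In Section 4, we prove our main result, which says that for $g$ there are no others.

\begin{theorem}\label{main}
Let $n\ge2$ and $\mu,\nu\subseteq\rho_{n-2}$. Then $g_{\rho_n/\mu}=g_{\rho_n/\nu}$ if and only if there are $d\ge0$, a $d$-tile $E$, and ribbons $\alpha,\beta$ with $s_\alpha=s_\beta$, such that
\[\alpha\circ_dE=\rho_n/\mu\qquad\text{and}\qquad\beta\circ_dE\in\{\rho_n/\nu,\ \rho_n/\nu^T\}.\]
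\end{theorem}

The case $d=0$, $\alpha=\beta=(1)$ is the second equality of \eqref{AAN}. In Section 4.5, we pass to arbitrary shapes.

\begin{corollary}\label{all}
Let $\mu\subseteq\rho$, and let $D$ be any skew shape. Then $g_D=g_{\rho/\mu}$ if and only if the connected components of the two shapes can be matched so that each component of $D$, after a rotation by $180^\circ$ if necessary, equals its partner or is related to it as in Theorem \ref{main}.
\end{corollary}

\begin{remark}
The condition $s_\alpha=s_\beta$ is explicit: by \cite[Theorem 4.1]{BTW}, it holds exactly when $\beta$ is obtained by reversing some factors in a factorization of $\alpha$ under composition of ribbons. The resulting classes are arbitrarily large, so the same is true of the classes of skew staircases sharing both $G$ and $g$. For $G$ we prove only sufficiency; we do not determine all solutions of $G_{\rho/\mu}=G_{\rho/\nu}$.
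\end{remark}

\section{Preliminaries}

\subsection{Diagrams and Patterns}

An \emph{interval} is a set $[j,i]=\{j,\dots,i\}$ with $j\le i$, and its \emph{length} is $i-j$. A \emph{pattern of size $K$} is a set of intervals inside $[1,K-1]$ that is closed under taking subintervals. Its \emph{restriction to size $L$} consists of its intervals inside $[1,L-1]$.

Put $K=n-1$. Sending the box in row $j$ and column $c$ to $[j,K-c]$ turns $\rho_{n-2}/\mu$ into a pattern $S$ of size $K$. We identify the skew staircase $\rho_n/\mu$ with $S$, and write $g_S,G_S,s_S$ for its polynomials. Transposition becomes the reflection $S\mapsto S^*$ given by $[j,i]\mapsto[K-i,K-j]$.

\begin{definition}
Fix $d\ge0$ and write $W_t=[t,t+d]$. If $W_t\subseteq[1,K-1]$, we call $t$ a \emph{joint} of $S$ when $S$ contains every proper subinterval of $W_t$, but contains neither $[t-1,t]$ nor $[t+d,t+d+1]$.
\end{definition}

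At a joint, $W_t$ can be added or deleted freely. For $r\ge2$, the shapes $\alpha\circ_dE$ are exactly the patterns of size $rm+d$ with joints at $m,2m,\dots,(r-1)m$ whose parts inside the intervals $[km+1,km+m+d-1]$, $0\le k<r$, are translates of one another. The repeated part is $E$, and the partial sums of $\alpha$ record which $W_{km}$ are present.

\subsection{Schur Polynomials}

Let $\Lambda$ be the ring of symmetric functions over $\mathbb Q$, and $\hat\Lambda$ its completion. We use three known results.
\begin{itemize}
\item[(S1)] Two ribbons satisfy $s_\alpha=s_\beta$ if and only if their coarsenings, sorted into partitions, form the same multiset \cite[Theorem 2.6]{BTW}. A coarsening is obtained by adding together adjacent parts.
\item[(S2)] If $D$ is connected, then $s_D$ is irreducible in $\Lambda$ \cite[Section 6]{RSW}.
\item[(S3)] If $D$ is connected, then $s_D$ is a linear combination of Schur $P$-functions if and only if $D$ or its rotation is a skew staircase \cite{dewitt}; see also \cite[Section 7]{AS}. This is needed only for Corollary \ref{all}.
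\end{itemize}

\subsection{Stable and Dual Stable Grothendieck Polynomials}

Put $A(z)=\prod_i(1+x_iz)$ and $B(z)=\prod_i\frac{1-x_i}{1-x_iz}$. For a skew staircase $\lambda/\mu$, we have
\begin{align*}
g_{\lambda/\mu}&=\det\Big([z^{\lambda^T_i-\mu^T_j-i+j}]\,(1+z)^{\lambda^T_i-\mu^T_j-1}A(z)\Big)_{1\le i,j\le n},\\
G_{\lambda/\mu}&=\det\Big([z^{\lambda_i-\mu_j-i+j}]\,(1-z^{-1})^{i-j-1}B(z)\Big)_{1\le i,j\le n},
\end{align*}
where powers of $1-z^{-1}$ are expanded in $z^{-1}$. The first formula is due to Kim \cite[Corollary 1.2]{kim} and to Amanov and Yeliussizov \cite{AY}. (An entry with $\lambda^T_i\le\mu^T_j$ is the coefficient of a negative power of $z$, so it vanishes under any convention.) The second is due to Matsumura \cite[Section 4]{mats}.

For $0\le k\le K$, let $a_k=\mu^T_{n-k}$. Thus $[j,k-1]\in S$ exactly when $a_k<j<k$.

\begin{lemma}\label{det}
Let $F$ be $g$ or $G$. There is a ring $\mathbb Q[u,w]$ in which
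\[u^2=w(u-1)\quad\text{if }F=g,\qquad w=u(u+1)\quad\text{if }F=G,\]
and a $\mathbb Q[w]$-linear map $\Theta:\mathbb Q[u,w]\to\hat\Lambda[[w]]$, such that for every pattern $S$,
\[F_S=\det\big([w^l]\,\Theta(v_k)\big)_{0\le l,k\le K},\qquad v_k=w^{a_k}u^{k-a_k}.\]
\end{lemma}

\begin{proof}
For $g$, take $u=-z$, $w=-z^2/(1+z)$, and $[w^l]\Theta(v)=[z^1]\,vw^{-l}A(z)$. For $G$, take $u=z-1$, $w=z(z-1)$, and $[w^l]\Theta(v)=[z^{-1}]\,vw^{-l-1}B(z)$. Both expressions vanish for $l=-1$, so $\Theta$ is $\mathbb Q[w]$-linear. The $(l,k)$ entries are respectively
\[(-1)^{k-l}[z^{2l+1-a_k-k}](1+z)^{l-a_k}A(z),\qquad [z^{2l+1-a_k-k}](1-z^{-1})^{k-l-1}B(z).\]
With $l=n-i$ and $k=n-j$, the determinants are $g_{\rho/\mu}$ and $G_{\rho/\mu^T}$. The latter equals $G_{\rho/\mu}$ by \eqref{AAN}.
\end{proof}

\subsection{Paths and Arrays}

An \emph{array of size $K$} is a real function $f$ on intervals that vanishes on those not inside $[1,K-1]$. We write $f(j,i)$ for its value on $[j,i]$, and call $[j,i]$ an \emph{$f$-interval} if this value is nonzero. An array acts on polynomials modulo $w^{K+1}$ by $fw^i=\sum_jf(j,i)w^j$. Its adjoint for the form $\langle v,v'\rangle=[w^K]vv'$ is $f^*(j,i)=f(K-i,K-j)$.

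A \emph{path from $j$ to $i$} in $S$ is a sequence of intervals of $S$ from $[j,j]$ to $[i,i]$, in which each step raises one endpoint by $1$. Let $N^\circ(j,i)$ be the number of these paths.

Take $F=g$ in Lemma \ref{det}, and put
\[X=\Theta(1)/\Theta(u)=\xi_0+\xi_1w+\xi_2w^2+\cdots.\]
The constant term of $\Theta(u)$ is $-1$. Up to sign, $\xi_l$ is the elementary symmetric function of degree $2l+1$ plus a polynomial in those of smaller degree. Hence the $\xi_l$ are algebraically independent.

\begin{proposition}\label{formula}
We have $g_S=-\det(1-XN^\circ)\cdot[w^K](1-XN^\circ)^{-1}X$.
\end{proposition}

\begin{proof}
Attach the monomial $w^ju^{i+1-j}$ to $[j,i]$. Since $wu=u^2+w$, for $[j,i]\in S$ it is the sum of the monomials of $[j-1,i]$ and $[j,i-1]$. Apply this rule repeatedly, starting at $[i,i]$ and stopping outside $S$. Each branch stops at some $[a_k,k-1]$, with monomial $v_k$, or at some $[j,j-1]$, with monomial $w^j$. Therefore $w^iu-N^\circ w^i$ is $v_{i+1}$ plus a linear combination of $v_1,\dots,v_i$.

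After these column operations and division by $\Theta(u)$, the columns in Lemma \ref{det} become $X$ and $(1-XN^\circ)w^i$ for $0\le i<K$. Cramer's rule gives the formula.
\end{proof}

It will be useful to weight the paths. Give a path the weight $\sqrt2^{\,k}$, where $k$ is the number of its intervals of length $0$, and let $N(j,i)$ be the total weight of the paths from $j$ to $i$. We call $N$ the \emph{array of $S$}; the array of $S^*$ is $N^*$. By induction on length, two patterns agree inside an interval if and only if their arrays do.

The equations
\begin{equation}\label{ab}
\ba=1+N\bb,\qquad \bb=X\ba
\end{equation}
have a unique solution over $\mathbb R[[\xi_0,\xi_1,\dots,\xi_K]]$, and over any quotient of this ring. Write $\bb_i=[w^i]\bb$, and put
\begin{equation}\label{tau}
\tau_S=\bb_K=\sum_{k\ge0}\langle X,(NX)^k1\rangle=\xi_K+\langle X,NX\rangle+\langle X,NX\cdot N^*X\rangle+\cdots.
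\end{equation}
Taking adjoints shows that $\tau_{S^*}=\tau_S$. The series $\tau_S-\xi_K$ involves only $\xi_0,\dots,\xi_{K-1}$.

\begin{corollary}\label{gtau}
If two patterns of the same size have the same $g$, then they have the same $\tau$.
\end{corollary}

\begin{proof}
The coefficient of $\xi_K$ in $g_S$ is $-\det(1-XN^\circ)$, so $g_S$ determines $[w^K](1-XN^\circ)^{-1}X$. Substitute $c+X$ for $X$, where $(1-c)^{-1}=\sqrt2$. Since $N^\circ1=0$ and $[w^K]N^\circ=0$, this has the same effect as replacing $N^\circ$ by $\sum_{k\ge0}c^k(N^\circ)^{k+1}$. That sum is $N$, because $(N^\circ)^{k+1}$ counts paths together with a multiset of $k$ of their intervals of length $0$.
\end{proof}

\subsection{Statement of the Problem}

We must show that $\alpha\circ_dE$ and $\beta\circ_dE$ have the same polynomial when $s_\alpha=s_\beta$, and that an equality between two series $\tau$ forces both patterns to have this form, up to reflection.

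\begin{example}
Take $d=0$ and $E=\rho_4/(1,1)$. The shapes $(1,2)\circ_0E$ and $(2,1)\circ_0E$ are
\[\ytableausetup{boxsize=0.8em}
\ydiagram{7+3,7+2,5+3,4+3,4+2,3+2,1+3,1+2,2,1}\qquad\qquad
\ydiagram{7+3,7+2,6+2,4+3,4+2,2+3,1+3,1+2,2,1}\]
They are not transposes, but $g_{\rho_{10}/(7,7,5,4,4,3,1,1)}=g_{\rho_{10}/(7,7,6,4,4,2,1,1)}$. The strict tile $\rho_6/(4,2,2,1)$ similarly gives two shapes in $\rho_{16}$ that are not transposes and share both $G$ and $g$.
\end{example}

\section{Proof of Sufficiency}

We first treat one joint, and then iterate.

\subsection{Proof for a Single Joint}

\begin{lemma}\label{glue}
Let $F$ be $g$ or $G$, and let $t$ be a joint of $S$ with $W_t\notin S$. If $F=G$, assume also that $[t-1,t-1]$ and $[t+d+1,t+d+1]$ are not in $S$. Let $S_1$ be the restriction of $S$ to size $t+d$. Let $S_2$, of size $K-t$, be the part of $S$ inside $[t+1,K-1]$ translated by $-t$. Then
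\[c\,F_{S\cup\{W_t\}}-c'F_S=\epsilon F_{S_1}F_{S_2},\]
where $c,c'\ne0$ and $\epsilon=\pm1$ depend only on $F$ and $d$. If $F=g$, then $c,c'\in\mathbb Q[\xi_0,\dots,\xi_d]$.
\end{lemma}

\begin{proof}
In Lemma \ref{det}, we have $v_{t+1+i}=w^{t-1}u^{i+2}$ for $0\le i<d$. The same formula holds for $i=d$ when $W_t$ is present, and otherwise $v_{t+d+1}=w^tu^{d+1}$. All later columns are divisible by $w^{t+d+1}$.

If $F=g$, then $w^{t-1}u^{i+2}=w^tp_i$ with $p_i=(u-1)u^i$. If $F=G$, then $v_t=w^{t-1}u$, and adding to each column $w^{t-1}u^{i+2}$ its original predecessor turns it into $w^tp_i$ with $p_i=u^i$. In both cases, $p_0,\dots,p_d,u^{d+1}$ differ from $1,u,\dots,u^{d+1}$ by a matrix of determinant $\pm1$.

Let $c$ be the determinant of $\Theta(p_0),\dots,\Theta(p_{d-1}),\Theta(u^{d+1})$ modulo $w^{d+1}$, and define $c'$ likewise with $p_d$ in place of $u^{d+1}$. By Cramer's rule, some combination
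\[v=cp_d-c'u^{d+1}+\textstyle\sum_{i<d}c_ip_i\]
has $\Theta(v)$ divisible by $w^{d+1}$. Now $cF_{S\cup\{W_t\}}-c'F_S$ is the determinant with $w^tv$ in column $t+d+1$. It is block triangular and equals $F_{S_1}Q$, where $Q$ is the minor on the rows and columns after $t+d$.

Similarly, $\pm cF_{S_2}$ is a determinant whose first columns are $p_0,\dots,p_{d-1},u^{d+1},v$, and this determinant equals $cQ$. That identity is valid with the entries of the columns $p_0,\dots,p_d,u^{d+1}$ treated as indeterminates, so we may cancel $c$ and obtain $Q=\epsilon F_{S_2}$.

If $c$ or $c'$ were zero, then taking the part of extreme degree would show that $s_S$ or $s_{S\cup\{W_t\}}$ divides $s_{S_1}s_{S_2}$. This contradicts (S2), since both factors have smaller degree. The last assertion follows by dividing the columns of $c$ and $c'$ by $\Theta(u)$.
\end{proof}

\subsection{Proof for All Ribbons}

\begin{proof}[Proof of Theorem \ref{suff}]
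Lemma \ref{glue} applies at each overlap in $\alpha\circ_dE$; for $F=G$, its extra hypothesis is strictness. Put $H_k=F_{(k)\circ_dE}$. Induction on the number of parts $\ell(\alpha)$ gives
\[c^{\ell(\alpha)-1}F_{\alpha\circ_dE}=\sum_\delta(c')^{\ell(\alpha)-\ell(\delta)}\epsilon^{\ell(\delta)-1}H_{\delta_1}H_{\delta_2}\cdots,\]
summed over the coarsenings $\delta$ of $\alpha$. By (S1), $s_\alpha$ therefore determines $F_{\alpha\circ_dE}$.

If $F=g$, the last variable in $H_k$ is $\xi_{km+d}$, by Proposition \ref{formula}. So the $H_k$ are algebraically independent over $\mathbb Q(\xi_0,\dots,\xi_d)$. Hence $g_{\alpha\circ_dE}$ determines $\ell(\alpha)$, as its degree in the $H_k$, and then the multiset in (S1).
\end{proof}

\section{Proof of Necessity}

We first show that two patterns with the same $\tau$ differ only at joints, after a reflection if necessary. We then show that they are periodic elsewhere. The strategy of extracting periodicity from terms with few factors comes from the ribbon case \cite{BTW}, and the arguments with greatest common divisors are in the spirit of Fine and Wilf \cite{FW}.

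\subsection{Pairs of Patterns}

For an array $f$, write $f_h(i)=f(i-h,i)$, with $f_h=0$ for $h<0$. Call $f$ \emph{odd} if $f^*=-f$. In size $L$, this means $f_h(L+h-i)=-f_h(i)$. For a pair $S,S'$ of patterns of size $L$, with arrays $N,N'$, we always write
\[f=N-N',\qquad\Delta=N-N'^*.\]
By \eqref{tau}, the quadratic part of $\tau_S-\tau_{S'}$ is $\langle X,fX\rangle$. Up to a nonzero factor, its coefficient of $\xi_i\xi_{i'}$ is
\begin{equation}\label{quad}
f_h(i)+f_h(i'),\qquad h=i+i'-L.
\end{equation}
It thus vanishes exactly when $f$ is odd. In that case $\Delta=N'-N^*$ is also odd, and the cubic part is $-\langle X,fX\cdot\Delta X\rangle$. Up to a nonzero factor, its coefficient of $\xi_{i_1}\xi_{i_2}\xi_{i_3}$ is
\begin{equation}\label{cubic}
\sum_{a\ne b}\ \sum_{e+h=i_1+i_2+i_3-L}f_e(i_a)\Delta_h(i_b).
\end{equation}
The indices in these formulas are always nonnegative.

\begin{lemma}\label{disjoint}
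If $f$ is odd, then no $f$-interval meets a $\Delta$-interval.
\end{lemma}

\begin{proof}
Let $S_1,\dots,S_4$ be $S,S',S'^*,S^*$. Their arrays satisfy $f=N_1-N_2=N_3-N_4$ and $\Delta=N_1-N_3=N_2-N_4$. Link $k$ to $k+1$ if $[k,k+1]$ belongs to one of the four patterns. This divides $[1,L-1]$ into blocks, and each $f$- or $\Delta$-interval lies in a block. Suppose that some block contains both kinds. Restrict the patterns to the shortest initial segment of the block that does so, and let $i$ be its last element.

Exchanging $S_2$ and $S_3$ if necessary, we may assume that all $\Delta$-intervals end at $i$. Then $S_1$ and $S_3$ differ only in intervals ending at $i$, so they are nested, and so are $S_2$ and $S_4$. The sign of $\Delta$ shows that both inclusions go the same way, say $S_3\subset S_1$ and $S_4\subset S_2$. The shortest $\Delta$-interval $[j_1,i]$ is the shortest element of both $S_1\setminus S_3$ and $S_2\setminus S_4$. Hence $\Delta(j,i)$ is the weight of the paths from $j$ to $i$ through $[j_1,i]$, whether we count them in $S_1$ or in $S_2$.

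Let $j$ be the largest left endpoint of an interval lying in just one of $S_1,S_2$, say in $S_1$. Then $j<j_1$. Inside $[j,i]$, the pattern $S_1$ contains the other three, so it contains every $[k,k+1]$ there. Its longest interval starting at $j$ therefore lies on a path through $[j_1,i]$, and this interval is not in $S_2$. So $S_1$ has strictly more such paths than $S_2$, a contradiction.
\end{proof}

\begin{lemma}\label{joint}
Let $\delta$ be the difference of the arrays of two patterns. Suppose that $\delta(W_t)\ne0$, and that no other $\delta$-interval of length at most $d$ meets $W_t$. Then exactly one of the patterns contains $W_t$, and
\[\delta(t-1,t+d)/\delta(W_t)\in\{0\}\cup(\sqrt2+\mathbb Z).\]
If no $\delta$-interval of length $d+1$ contains $W_t$, then $t$ is a joint of both patterns.
\end{lemma}

\begin{proof}
Inside $[t-1,t+d+1]$, the patterns agree on the other intervals of length at most $d$ that meet $W_t$. So exactly one contains $W_t$, and the ratio compares the weights of its paths through $W_t$ from $t-1$ and from $t$. There is one such path from $t$. If this pattern omits $[t-1,t]$, so does the other, and the ratio is $0$. Otherwise one path from $t-1$ visits $[t,t]$ and contributes $\sqrt2$ to the ratio, while each of the others contributes $1$. The same argument applies at the right end of $W_t$.
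\end{proof}

\subsection{Layers and Profiles}

A \emph{layer of length $e$} is an odd array all of whose intervals have length $e$. We regard it as a function $\phi(i)$ of the right endpoint. Two layers $\phi,\psi$ of size $L$ and lengths $e,h$ are \emph{compatible} if no $\phi$-interval meets a $\psi$-interval, and
\[\sum_{a\ne b}\phi(i_a)\psi(i_b)=0\qquad\text{whenever }i_1,i_2,i_3\ge0\text{ and }i_1+i_2+i_3=L+e+h.\]
We say that $\phi$ \emph{leads} $\psi$ if some $\phi$-interval lies to the left of all $\psi$-intervals.

\begin{definition}
An \emph{$(m,d)$-profile of length $e$} is a nonzero function $\Phi:\mathbb Z\to\mathbb R$ of period $m$ that vanishes on $[0,d+e]$ and satisfies $\Phi(d+e-i)=-\Phi(i)$. A layer $\phi$ of length $e$ and size $L$ \emph{follows} $\Phi$ if $L\equiv d\pmod m$, and $\phi(i)=\Phi(i)$ for all $i\in[0,L+e]$ with $i\not\equiv d\pmod m$.
\end{definition}

Note that $m>d+e+1$. If $e\ne d$, oddness gives $\phi(i)=\Phi(i)$ for $i\equiv d$ too. So $\phi$ can differ from $\Phi$ only on the intervals $W_t$ with $m\mid t$, which we call \emph{windows}.

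\begin{lemma}\label{period}
Let $\Phi$ be an $(m,d)$-profile of length $e$. Suppose that $\Phi(i)+\Phi(i')=0$ whenever $i+i'\equiv d+e-z$ and $i,i'\not\equiv d\pmod m$. Then $\Phi$ has period $z$.
\end{lemma}

\begin{proof}
The hypothesis says that $\Phi(i)=\Phi(i+z)$ unless $i\equiv d$ or $i+z\equiv e$. So $\Phi$ is constant on every cycle of $i\mapsto i+z$ in $\mathbb Z/m$ with at most one exceptional step. A cycle with two splits into the arcs $e,\dots,d$ and $d+z,\dots,e-z$, and $\Phi$ is constant on each. Each arc is preserved by $i\mapsto d+e-i$, so both constants are zero.
\end{proof}

\begin{lemma}\label{gcd}
Let $\phi,\psi$ be nonzero compatible layers of size $L$ and lengths $e,d$, and suppose that $\phi$ leads $\psi$. Let $m$ be the greatest common divisor of the left endpoints of the $\psi$-intervals. Then $\phi$ follows an $(m,d)$-profile, and $L\ge3m+d$.
\end{lemma}

\begin{proof}
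Let $Y=\{y_1<\dots<y_r\}$ be the set of these endpoints. The map $y\mapsto L-d-y$ is an involution of $Y$ without fixed points, so $L\equiv d\pmod m$ and $L\ge3m+d$. For $y\in Y$, compatibility with $i_3=L-y$ gives
\begin{equation}\label{ref}
\phi(i)+\phi(i')=0\qquad\text{if }i+i'=y+d+e,\quad i,i'\ge0,\quad i,i'\notin Y+d.
\end{equation}
Applying this to $L-d-y$ and using oddness, we get
\begin{equation}\label{tr}
\phi(i)=\phi(i-y)\qquad\text{if }y\le i\le L+e,\quad i-y-d\notin Y,\quad i-e\notin Y.
\end{equation}
By disjointness, $\phi$ vanishes on $[y_1,y_1+d+e]$. Since $e<y_1$, equation \eqref{ref} shows that it vanishes on $(e,d+e]$, and hence on $[0,d+e]$. By \eqref{ref} again, the periodic extension $\Phi$ of $\phi|_{[0,y_1)}$ is a $(y_1,d)$-profile.

Put $m_k=\gcd(y_1,\dots,y_k)$ and $y_{r+1}=L+e+1$, and work modulo $m_k$. Assume inductively that $\Phi$ has period $m_k$ and that $\phi(i)=\Phi(i)$ for $0\le i<y_k$, $i\not\equiv d$. This equality extends to $i<y_{k+1}$ by induction on $i$: if $i-e\in Y$ both sides vanish, and otherwise \eqref{tr} applies with $y=y_k$.

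If $k<r$, consider residues $i,i'\not\equiv d$ with $i+i'\equiv y_{k+1}+d+e$ and $\Phi(i)\ne0$. Choose the representatives $i\in(d+e,m_k)$ and $i'=y_{k+1}+d+e-i$. Both lie in $[0,y_{k+1})$, so \eqref{ref} gives $\Phi(i)+\Phi(i')=0$. By Lemma \ref{period}, $\Phi$ has period $m_{k+1}$, which completes the induction.
\end{proof}

Given $m$ and $d$, the \emph{first layer} of an odd array is obtained by deleting its values on windows and keeping only the shortest remaining intervals. An $(m,d)$-profile is \emph{primitive} if there is no proper divisor $m'$ of $m$ for which it agrees with an $(m',d)$-profile of the same length at all $i\not\equiv d\pmod{m'}$. In particular, its least period is then $m$.

\begin{proposition}\label{key}
Let $S,S'$ have size $L=y+d$, where $m\mid y$ and $y\ge2m$. Let $M$ be a set of multiples of $m$ in $(0,y)$, and assume the following.
\begin{itemize}
\item[(H1)] The array $f$ is odd, and its first layer is a primitive $(m,d)$-profile $\Phi$ of length $e$, restricted to $[0,L+e]$.
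\item[(H2)] The cubic part of $\tau_S-\tau_{S'}$ vanishes when $\xi_{t+d}=0$ for all $t\in M$.
\item[(H3)] For $t\in M$, the window $W_t$ belongs to both or neither of $S,S'^*$.
\end{itemize}
Suppose that $\Delta$ has a nonzero first layer $\psi$, of length $h$. Let $\psi^\circ$ be $\psi$ with its values at $i\equiv d$ and $i\equiv h$ deleted, where congruences are modulo $m$.
\begin{itemize}
\item[(a)] Suppose that $\max(e,h)\ge d$ or that $\Phi$ leads $\psi$. If $\psi(t+d)\ne0$ with $m\mid t$, then $t\in M$ and $h\not\equiv d$. Moreover, $\psi^\circ$ is compatible with $\Phi$, and it is zero or leads $\Phi$.
\item[(b)] If $\psi$ leads $\Phi$, then there is $i_0\not\equiv h$ with $\max(d,h)<i_0<m+d$ such that $\psi(i_0+km)$ is a nonzero constant for $0\le k<y/m$.
\end{itemize}
\end{proposition}

\begin{proof}
We use Lemma \ref{disjoint} throughout. Let $i_1+i_2+i_3=L+e+h$, with $i_1\notin M+d$ and $i_2,i_3\not\equiv d$. By \eqref{cubic},
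\begin{equation}\label{master}
\sum_{a\ne b}\Phi(i_a)\psi(i_b)+\sum_{a=2,3}\Big(f(W_t)\Delta_{e+h-d}(i_a)+\Delta(W_t)f_{e+h-d}(i_a)\Big)=0,
\end{equation}
where the second sum is present only if $i_1=t+d$ with $m\mid t$. (If $\psi(i_b)\ne0$ then $i_a<L+e$, so the range in (H1) suffices.) We prove (a) in three steps.

\medskip\noindent\textbf{Step 1: $\Phi(i)\psi(i')=0$ if $i+i'\equiv e+h$ and $i'\not\equiv d$.}
Suppose that both factors are nonzero. Then $\Phi(i'+d-h)=-\Phi(i)\ne0$. If $\max(e,h)\ge d$, this gives an $f$-interval meeting $[i'-h,i']$, which is impossible. If $\Phi$ leads $\psi$, then no $\psi$-interval lies inside $[1,d]$, or by oddness inside $[y,L-1]$. So we may take $i=y+e+h-i'\ge0$, and \eqref{master} for the triple $(d,i,i')$ reads $\Phi(i)\psi(i')=0$.

\medskip\noindent\textbf{Step 2: the values $\psi(t+d)$.}
Let $\psi(t+d)\ne0$ with $m\mid t$. Then $h\not\equiv d$, since otherwise this interval, which is not a window, would contain a $\Phi$-interval. Suppose that $t\notin M$, and put $t'=y-t\ge m$. As $f(W_t)=0$, equation \eqref{master} and Step 1 give
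\begin{equation}\label{tail}
\psi(t+d)\big(\Phi(i)+\Phi(i')\big)+\Delta(W_t)\big(f_{e+h-d}(i)+f_{e+h-d}(i')\big)=0
\end{equation}
for $i+i'=t'+e+h$ and $i,i'\not\equiv d$. Since $d-h$ is not a period of $\Phi$, Lemma \ref{period} provides a residue class $C$ of such $i$ on which $\eta=\Phi(i)+\Phi(i')\ne0$. Hence $\Delta(W_t)\ne0$ and $h>d$. If $h>d+1$, Lemma \ref{joint} makes $t$ a joint of $S$ and $S'^*$, which forces $\psi(t+d)=0$. So $h=d+1$.

Now $\Delta(W_{t'})=-\Delta(W_t)\ne0$. Thus $t'\ne t$, and $t'\notin M$ by (H3) and Lemma \ref{joint}. So \eqref{tail} also holds with $t$ and $t'$ exchanged. Put $c_t=\psi(t+d)/\Delta(W_t)$, and define $c_{t'}$ likewise. By oddness, for $i\in C$ the two equations read
\begin{align*}
f_{e+1}(i+t)-f_{e+1}(i)&=c_t\eta\qquad(0\le i<t'),\\
f_{e+1}(i+t')-f_{e+1}(i)&=c_{t'}\eta\qquad(0\le i<t).
\end{align*}
The left sides of the two lines have the same sum over $i$, so $t'c_t=tc_{t'}$. Since $c_t\neq0$, both $c_t$ and $c_{t'}$ lie in $\sqrt2+\mathbb Z$ by Lemma \ref{joint}. This forces $t=t'$, a contradiction.

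\medskip\noindent\textbf{Step 3: the layer $\psi^\circ$.}
If no $i_a$ is congruent to $d$, the compatibility equation for $\Phi$ and $\psi^\circ$ follows from \eqref{master}, because a value $\psi(i_a)$ with $i_a\equiv h$ occurs there multiplied by $\Phi(i_b)+\Phi(i_c)=0$. If some $i_a$ is congruent to $d$, the equation follows from Step 1.

Suppose that $\psi^\circ\ne0$ and that $\Phi$ leads it. By Lemma \ref{gcd}, the first layer of $f$ follows an $(m',h)$-profile $\Phi'$, where $m'$ divides the left endpoints of all $\psi^\circ$-intervals and $L\ge3m'$. We have $\Phi(i)+\Phi(i')=0$ for $i+i'=L+e-m$, and $L-m\ge L/2>m'$. So $\Phi'$ has period $m$ by Lemma \ref{period}.

If $m'\nmid m$, then for each $i\in[0,m)$, one of $i,i+m$ is not congruent to $h$ modulo $m'$. Hence $\Phi=\Phi'$, and $m\mid m'$. If $m'\mid m$, then $h\equiv L\equiv d\pmod{m'}$. Also $\Phi=\Phi'\ne0$ somewhere in $(h+e,m')$, so $d<m'$ and $h=d$; primitivity then gives $m'=m$. In either case the left endpoints of the $\psi^\circ$-intervals are multiples of $m$, contrary to the definition of $\psi^\circ$. This proves (a).

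\medskip
For (b), let $[z,z+h]$ and $[p,p+e]$ be the leftmost intervals of $\psi$ and $\Phi$, so that $z+h<p<m$. The function $\Phi$ takes at least two nonzero values. Choose one whose last occurrence $i$ in $(d+e,m)$ satisfies $i+z\ne m+e$. Since $i\le m+d-p$, we have $e<i+z<m+d-h$. Therefore $i+z\not\equiv e$ and $\Phi(i+z)\ne\Phi(i)$.

For $0\le k<y/m$, apply \eqref{master} to $i_1=z+h$, $i_2=i+km$, and $i_3=L+e-z-i_2$. We get
\[\psi(i_1)\big(\Phi(i)-\Phi(i+z)\big)+\Phi(i)\psi(i_3)=0.\]
Thus $\psi(i_3)\ne0$, so $\Phi(i+z)=-\Phi(i_3)=0$ and $\psi(i_3)=-\psi(i_1)$. By oddness, $i_0=i+z+h-e$ has the required property.
\end{proof}

\subsection{Proof that the Patterns Differ Only at Joints}

From now on, $S$ and $S'$ are patterns of size $K$ with $\tau_S=\tau_{S'}$ and $S\notin\{S',S'^*\}$. Then $f$ and $\Delta$ are odd and nonzero, and replacing $S'$ by $S'^*$ exchanges them.

\begin{proposition}\label{windows}
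After this replacement if necessary, there are $m$ and $d$, with $K\equiv d\pmod m$, such that the first layer of $f$ is a primitive $(m,d)$-profile $\Phi$ and every $\Delta$-interval is a window.
\end{proposition}

\begin{proof}
The shortest intervals of $f$ and of $\Delta$ form compatible layers, by \eqref{cubic} and Lemma \ref{disjoint}. Let $d$ be the length of the one that does not lead. By Lemma \ref{gcd}, the other follows an $(m_1,d)$-profile, with $K\ge3m_1+d$. We record that one of $f,\Delta$ has a window $W$ among its shortest intervals. By Lemma \ref{disjoint}, no $f$- or $\Delta$-interval lies strictly inside $W$.

Let $m$ be the least divisor of $m_1$ for which the first layer of $f$ or $\Delta$, taken with respect to $m$, is an $(m,d)$-profile $\Phi$. We may assume that this array is $f$. By minimality, $\Phi$ is primitive. Let $e$ be its length.

Suppose that $\Delta$ has a nonzero first layer $\psi$, of length $h$. The existence of $W$ gives $\max(e,h)\ge d$. By Proposition \ref{key}(a) with $M=\emptyset$, the layer $\psi=\psi^\circ$ is compatible with $\Phi$ and leads it. By Lemma \ref{gcd}, $\psi$ follows an $(m',e)$-profile, where $m'$ divides the left endpoints of all $\Phi$-intervals. These include some $p<m$ and $p+m$, so $m'$ is a proper divisor of $m$.

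Now $e\equiv K\equiv d\pmod{m'}$ and $e<m'$. If $e=d$, we contradict the minimality of $m$. Otherwise $d\ge m'$, and a $\psi$-interval lies strictly inside $W$, which is also a contradiction.
\end{proof}

Fix these $m,d,\Phi$, and put
\[R=K-d,\qquad Y=\{t:\Delta(W_t)\ne0\},\qquad q=\min Y.\]
Then $Y=R-Y$ and $q<R/2$. By Lemma \ref{joint}, the elements of $Y$ are joints of $S$ and $S'^*$, and these two patterns differ only in the corresponding windows. Call a multiple $t$ of $m$ a \emph{common joint} if it is a joint of both $S$ and $S'$. The elements of $Y$ are common joints, and if $t$ is a common joint then so is $R-t$. The whole situation is symmetric in $S$ and $S'$.

\subsection{Proof of Periodicity}

The period of $S$ need not be $m$ or $\gcd Y$. We find it by enlarging $Y$ repeatedly.

For a common joint $t$, let $\tau_t$ and $\tau'_t$ be the series \eqref{tau} of the restrictions of $S$ and $S'$ to size $t+d$. Modulo $w^{t+d+1}$, the system \eqref{ab} for $S$ differs from that of its restriction only by multiples of $\bb_{t+d}$. By uniqueness of solutions, $\tau_t$ and $\bb_{t+d}$ generate the same ideal.

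\begin{definition}
For a set $I$ of common joints, let $\mathfrak a_I$ be the ideal generated by the $\tau_t$ with $t\in I$. We call $I$ \emph{balanced} if the $\tau'_t$ with $t\in I$ generate the same ideal.
\end{definition}

Unions of balanced sets are balanced. We need two further observations.
\begin{itemize}
\item[(B1)] If $I$ is balanced and $y\in I$, then $M=I\cap(0,y)$ is balanced and $\tau_y\equiv\tau'_y\pmod{\mathfrak a_M}$. Indeed, we may use the $\tau_t$ with $t\in I$ as coordinates in place of the $\xi_{t+d}$, and $\tau_y-\tau'_y$ involves only coordinates of index less than $y+d$.
\item[(B2)] Adding or deleting $W_t$, for $t\in M$, changes neither $\mathfrak a_M$ nor the solution of \eqref{ab} modulo $\mathfrak a_M$. Indeed, it changes that system only by a multiple of $\bb_{t+d}$.
\end{itemize}

\begin{lemma}\label{enlarge}
Consider any pair $S,S'$ of size $L=y+d$, with $m\mid y$ and $f$ odd. Suppose that $\tau_S\equiv\tau_{S'}\pmod{\mathfrak a_M}$ for a balanced set $M$. Suppose also that the $\Delta$-intervals are windows $W_z$, $z\in Z$, with $Z\cap(y-M)=\emptyset$. Then $M\cup Z$ is balanced.
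\end{lemma}

\begin{proof}
Since $Z=y-Z$, its elements are common joints by Lemma \ref{joint}. Differentiating \eqref{ab} and taking adjoints gives
\[\sum_kw^{L-k}\,\partial\bb_i/\partial\xi_k=\ba\cdot(1-N^*X)^{-1}w^{L-i}.\]
Write $\bb'_L=\bb_L+\sum_{t\in M}\lambda_t\bb_{t+d}$, differentiate, and reduce modulo $\mathfrak a_{M\cup Z}$. We obtain
\[\ba'\cdot(1-N'^*X)^{-1}1=\ba\cdot(1-N^*X)^{-1}\Big(1+\sum_{t\in M}\lambda_tw^{y-t}\Big).\]
In this quotient $\Delta\bb=0$, so $(1-N'^*X)^{-1}1=\ba$. Cancel the unit $\ba$ and apply $1-N^*X$. Since $\ba'=1+N'\bb'$ and $N'-N^*=\Delta$, the result is
\[\sum_{z\in Z}\Delta(W_z)\bb'_{z+d}\,w^z=\sum_{t\in M}\lambda_tw^{y-t}.\]
Hence $\tau'_z\in\mathfrak a_{M\cup Z}$ for $z\in Z$. The reverse inclusion follows by symmetry.
\end{proof}

In particular, $Y$ is balanced, and $\tau_q=\tau'_q$ by (B1). Call a balanced set $I\supseteq Y$ \emph{admissible} if it can be listed as $y_1=R-q$, $y_2=q$, $y_3,\dots$, so that
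\[y_k\ge\gamma_{k-1}\quad\text{for }k\ge3,\qquad\text{where }\gamma_k=\gcd(y_1,\dots,y_k).\]
The set $Y$ is admissible. Fix an admissible $I$ for which $\gamma=\gcd I$ is least. Put $M_q=\emptyset$, and $M_y=I\cap(0,y)$ for the other $y\in I$.

\begin{lemma}\label{rotate}
Let $k\ge2$, let $C$ be a residue class modulo $\gamma_k$, and let $H$ be a function on $C\cap[0,K)$. For those $y\in\{y_1,\dots,y_k\}$ with $y\ge2\gamma_k$, consider the equations
\begin{equation}\label{shift}
H(i)=H(i+R-y),\qquad i\in C\cap[0,y+d).
\end{equation}
Then $H$ is constant in each of the following cases:
\begin{itemize}
\item[(i)] all these equations hold;
\item[(ii)] $\gamma_k=\gamma$, $d\in C$, $H$ has a single value $c$ on $I+d$, and the equations hold for $i\notin M_y+d$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (i), let $c$ be a number that is not a value of $H$. In both cases, \eqref{shift} holds if $H(i)\ne c$ or $y=q$. Note that $y_1\ge2\gamma_k$.

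If $q=\gamma_k$, the equations for $y_1$ link consecutive elements of $C$. This settles (i). In (ii), a value other than $c$ would propagate to the last element $y_1+d$, which is impossible.

If $q\ge2\gamma_k$, the equations for $y_1$ and $y_2$ show that rotation by $q$ modulo $R$ preserves every value other than $c$ on $C\cap[0,R)$. A rotation is a permutation, so it preserves all values, and $H$ has period $\gamma_2$ there. If $H$ has period $\gamma_{l-1}>\gamma_k$, then $y_l\ge\gamma_{l-1}\ge2\gamma_k$. The same argument, for rotation by $-y_l$ modulo $\gamma_{l-1}$, gives period $\gamma_l$. So $H$ is constant on $C\cap[0,R)$. Elements of $C\cap[R,K)$ occur only in case (i), and are reached by the equations for $y_1$.
\end{proof}

For $y\in I$, define a pair $S_y,S'_y$ as follows. Restrict $S,S'$ to size $y+d$, and then adjust the windows $W_t$ with $t\in M_y$. If $y-t\in M_y$, delete $W_t$ from both patterns. Otherwise, put $W_t$ in $S_y$ exactly when $W_{y-t}\in S'$, and in $S'_y$ exactly when $W_{y-t}\in S$. Thus
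\begin{equation}\label{adjust}
W_t\in S_y\iff W_{y-t}\in S'_y\qquad\text{for }t\in M_y\cup(y-M_y).
\end{equation}
Let $f^y,\Delta^y$ be the two difference arrays of this pair. By (B1) and (B2), $\tau_{S_y}\equiv\tau_{S'_y}\pmod{\mathfrak a_{M_y}}$.

\begin{lemma}\label{hyp}
The pair $S_y,S'_y$ satisfies (H1)--(H3) with $M=M_y$.
\end{lemma}

\begin{proof}
Condition (H3) follows from \eqref{adjust}. For (H1), we only need to show that $f^y$ is odd. Call an interval \emph{special} if it has the form $[t,t'+d]$ with $\gamma\mid t,t'$.

By (B1), the quadratic part of $\tau_y-\tau'_y$ vanishes when $\xi_{t+d}=0$ for $t\in M_y$. Also, at a common joint $t$, no $f$-interval other than $W_t$ meets $W_t$. Let $C$ be a class modulo $\gamma$ with $h\notin C$. Then \eqref{quad} and the oddness of $f$ give \eqref{shift} for $H=f_h$, all $y\in I$, and $i\notin M_y+d$. By Lemma \ref{rotate}, with $c=0$ in case (ii), $f_h$ is constant on $C\cap[0,K)$. Together with its reflection, this shows that $f$ has period $\gamma$ on nonspecial intervals. It also shows that no nonspecial $f$-interval meets a window $W_t$ with $\gamma\mid t$, since a translate would meet $W_q$.

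Suppose that a special interval $[t,t'+d]$ with $t'>t$ is an $f$-interval. Then $S$ or $S'$ contains every $[k,k+1]$ inside it. Let $i$ be least such that $S$ and $S'$ differ inside $[t,i]$; the profile $\Phi$ shows that $i<t+m$. The patterns are nested inside $[t,i]$, and the larger has more paths from $t$ to $i$, so $f(t,i)\ne0$. By the previous paragraph $i=t+d$. Lemma \ref{joint} now makes $t$ a joint of both patterns, a contradiction.

It remains to check oddness on the windows $W_t$ with $\gamma\mid t$. If $t,y-t\notin M_y$, it follows from \eqref{quad}. Otherwise it follows from \eqref{adjust}, because $S$ and $S'$ agree on the proper subintervals of all these windows. This proves (H1).

Finally, write $\tau_{S_y}-\tau_{S'_y}=\sum_{t\in M_y}\lambda_t\tau_t$. The left side has no terms of degree less than three. So each $\lambda_t$ has zero constant term, and its linear part involves only the variables $\xi_{t'+d}$ with $t'\in M_y$. Taking cubic parts gives (H2).
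\end{proof}

\begin{lemma}\label{periodic}
If $J$ and $J+\gamma$ lie inside $[1,K-1]$ and are not windows, then $N(J)=N(J+\gamma)$.
\end{lemma}

\begin{proof}
We use induction on the length $h$ of $J$. Since $N'^*=N$ away from windows,
\begin{equation}\label{defect}
\Delta^y(J)=N(J)-N(J+R-y)
\end{equation}
for every $J\subseteq[1,y+d-1]$ that is not a window. Let $\psi_y$ be $\Delta^y_h$ with its values on windows deleted. By induction, it is zero or is the first layer of $\Delta^y$. Put $H=N_h$. Away from windows, \eqref{defect} gives $\psi_y(i)=H(i)-H(i+R-y)$ for $h<i<y+d$. This also holds for $0\le i<h$, and for $i=h>d$: all three terms then vanish, because $R-y$ is a joint of $S$.

We claim that no $\psi_y$ with $y\ge2m$ leads $\Phi$. Otherwise let $y_k$ be the first counterexample. Proposition \ref{key}(b) gives $i_0$ and $\eta\ne0$ with
\begin{equation}\label{drift}
H(i_0+lm)-H(i_0+lm+R-y_k)=\eta\qquad(0\le l<y_k/m).
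\end{equation}
By Proposition \ref{key}(a), the earlier elements $y\ge2m$ satisfy \eqref{shift} on the class of $i_0$ modulo $m$.

\medskip\noindent\textbf{Case 1: $k=1$.}
By \eqref{drift}, the numbers $H(i_0)$, $H(i_0+q)$, and $H(i_0+2q)$ are distinct. The three intervals contain no window, so by induction $S$ is the same on their proper subintervals. Each value then depends only on whether the interval itself is in $S$. So there are at most two values, a contradiction.

\medskip\noindent\textbf{Case 2: $k=2$.}
The left sides of \eqref{drift} have the same sum as the differences $H(i_0+lm)-H(i_0+lm+q)$ for $0\le l<y_1/m$. These all vanish, a contradiction.

\medskip\noindent\textbf{Case 3: $k\ge3$.}
By Lemma \ref{rotate}(i), $H$ has period $\gamma_{k-1}\le y_k$ on the class of $i_0$ modulo $m$. So the first $\gamma_{k-1}/m$ left sides of \eqref{drift} sum to zero, a contradiction.

\medskip
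This proves the claim. For $y\ge2m$, Proposition \ref{key}(a) and oddness now show that $\psi_y(i)\ne0$ only if $h\not\equiv d\pmod m$ and either $i\in M_y+d$ or $i-h\in y-M_y$.

Let $C$ be a class of right endpoints modulo $\gamma$ that does not correspond to windows. If $C$ contains both or neither of $d$ and $h$, then Lemma \ref{rotate}(i) applies. If it contains only $d$, then Lemma \ref{rotate}(ii) applies, since $h\ne d$ and so $H(t+d)$ is the same at every joint $t$. If it contains only $h$, we apply the previous case to $S'$ and reflect.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Sufficiency follows from Theorem \ref{suff} and \eqref{AAN}. For necessity, if $\nu\in\{\mu,\mu^T\}$, take $d=0$ and $\alpha=\beta=(1)$. Otherwise Corollary \ref{gtau} puts us in the situation above, with $S=\rho_n/\mu$ and $\{S',S'^*\}=\{\rho_n/\nu,\rho_n/\nu^T\}$.

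Let $y\in I$ with $y\ge2\gamma$. By Lemma \ref{periodic} and \eqref{defect}, the $\Delta^y$-intervals are windows $W_z$, $z\in Z$. By \eqref{adjust} and Lemma \ref{joint}, $Z$ avoids $y-M_y$. So $I\cup Z$ is balanced, by Lemma \ref{enlarge} and (B2). It is also admissible. To see this, append the new elements in decreasing order. Those above $y/2$ are at least $\gamma$. Since $Z=y-Z$, each of the others is a positive multiple of the greatest common divisor reached before it. The minimality of $\gamma$ therefore gives $Z\subseteq\gamma\mathbb Z$.

As $Y$ and $M_y$ consist of multiples of $\gamma$, equation \eqref{defect} is also valid for windows $W_t$ with $\gamma\nmid t$. We have just shown that its left side vanishes there. By Lemma \ref{rotate}(i), $N$ has period $\gamma$ on these windows too.

Thus $N$ has period $\gamma$ except on the windows $W_t$ with $\gamma\mid t$. Since $q$ is a joint of $S$, so are $\gamma,2\gamma,\dots,R-\gamma$. The parts of $S$ inside the intervals $[k\gamma+1,k\gamma+\gamma+d-1]$ are translates of one another. Hence $S=\alpha\circ_dE$ for a $d$-tile $E$. The pattern $S'^*$ differs from $S$ only in windows at some of these joints, so $S'^*=\beta\circ_dE$. Finally, $s_\alpha=s_\beta$ by \eqref{AAN} and Theorem \ref{suff}.
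\end{proof}

\subsection{Proof for All Skew Shapes}

\begin{proof}[Proof of Corollary \ref{all}]
The polynomial $g_D$ is the product of the polynomials of the components of $D$, and it is invariant under rotation \cite{involve}. This gives sufficiency.

Conversely, each factor is irreducible, because its part of highest degree is irreducible by (S2). Moreover $g_D(x,0,0,\dots)=x^c$, where $c$ is the number of nonempty columns of $D$. By unique factorization, $g_D=g_{\rho/\mu}$ therefore matches the components so that partners have the same polynomial and the same number of columns. By (S3), each component of $D$ is a skew staircase up to rotation. A single box equals its partner, and Theorem \ref{main} applies to all other components.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAN} Abney-McPeek, F., An, S., Ng, J. S. (2022). The Stembridge equality for skew stable Grothendieck polynomials and skew dual stable Grothendieck polynomials. \textit{Algebraic Combinatorics}, 5(2), 187--208.

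\bibitem{involve} Alwaise, E., Chen, S., Clifton, A., Patrias, R., Prasad, R., Shinners, M., Zheng, A. (2018). Coincidences among skew stable and dual stable Grothendieck polynomials. \textit{Involve}, 11(1), 143--167.

\bibitem{AY} Amanov, A., Yeliussizov, D. (2022). Determinantal formulas for dual Grothendieck polynomials. \textit{Proceedings of the American Mathematical Society}, 150, 4113--4128.

\bibitem{AS} Ardila, F., Serrano, L. G. (2012). Staircase skew Schur functions are Schur $P$-positive. \textit{Journal of Algebraic Combinatorics}, 36, 409--423.

\bibitem{BTW} Billera, L. J., Thomas, H., van Willigenburg, S. (2006). Decomposable compositions, symmetric quasisymmetric functions and equality of ribbon Schur functions. \textit{Advances in Mathematics}, 204, 204--240.

\bibitem{buch} Buch, A. S. (2002). A Littlewood--Richardson rule for the $K$-theory of Grassmannians. \textit{Acta Mathematica}, 189, 37--78.

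\bibitem{dewitt} DeWitt, E. A. (2012). \textit{Identities Relating Schur $s$-Functions and $Q$-Functions}. Ph.D. thesis, University of Michigan.

\bibitem{FW} Fine, N. J., Wilf, H. S. (1965). Uniqueness theorems for periodic functions. \textit{Proceedings of the American Mathematical Society}, 16, 109--114.

\bibitem{FK} Fomin, S., Kirillov, A. N. (1994). Grothendieck polynomials and the Yang--Baxter equation. In \textit{Formal Power Series and Algebraic Combinatorics}, 183--190.

\bibitem{kim} Kim, J. S. (2021). Jacobi--Trudi formula for refined dual stable Grothendieck polynomials. \textit{Journal of Combinatorial Theory, Series A}, 180, 105415. arXiv:2003.00540.

\bibitem{LP} Lam, T., Pylyavskyy, P. (2007). Combinatorial Hopf algebras and $K$-homology of Grassmanians. \textit{International Mathematics Research Notices}, 2007, rnm125.

\bibitem{mats} Matsumura, T. (2019). Flagged Grothendieck polynomials. \textit{Journal of Algebraic Combinatorics}, 49, 209--228. arXiv:1701.03561.

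\bibitem{MW} McNamara, P. R. W., van Willigenburg, S. (2009). Towards a combinatorial classification of skew Schur functions. \textit{Transactions of the American Mathematical Society}, 361, 4437--4470.

\bibitem{RSW} Reiner, V., Shaw, K. M., van Willigenburg, S. (2007). Coincidences among skew Schur functions. \textit{Advances in Mathematics}, 216, 118--152.

\end{thebibliography}
\end{document}
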